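\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniqueness by direct comparison in a quasilinear indefinite problem
\thanks{2020 \textit{Mathematics Subject Classification}. 35B51, 35J25, 35J92.}
\thanks{\textit{Key words and phrases}. $p$-Laplacian, sign-changing weight,
comparison principle, uniqueness.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the equation
\[
-\Delta_p u=\lambda u^{p-1}+a(x)u^{q-1},\qquad u\geq0,
\]
on a bounded domain, with zero Dirichlet or Neumann data, $1<q<p$, $\lambda<0$,
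and a sign-changing weight $a$. Kaufmann, Ramos Quoirin and Umezu proved that
its ground state is unique, that no other solution is positive throughout
$\{a>0\}$, and that it depends monotonically and continuously on $\lambda$. We
give a short proof of their theorem. The uniqueness and monotonicity statements
all follow from one inequality between a subsolution and a supersolution, both
of which may have dead cores. The proof needs no constrained minimization, no
equality cases in hidden convexity, and no existence theorem of sub- and
supersolution type.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\mathbb{R}^N$, $N\geq1$, be a smooth bounded domain, let
$1<q<p$, and let $a\in C(\overline{\Omega})$ take both signs. This note concerns
the problem
\[
\left\{
\begin{array}{lll}
-\Delta_p u=\lambda u^{p-1}+a(x)u^{q-1} & \mathrm{in} & \Omega,\\
u\geq0 & \mathrm{in} & \Omega,\\
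\mathbf{B}u=0 & \mathrm{on} & \partial\Omega.
\end{array}
\right. \leqno{(P_\lambda)}
\]
Two cases are treated at once: $\mathbf{B}u=u$ with $X=W_0^{1,p}(\Omega)$, and
$\mathbf{B}u=\partial_\nu u$ with $X=W^{1,p}(\Omega)$. A function
$0\leq u\in X$ is a \textit{subsolution} of $(P_\lambda)$ if
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\leq
\int_\Omega\left(a+\lambda u^{p-q}\right)u^{q-1}\phi
\quad\mbox{for all }0\leq\phi\in X,
\end{equation}
a \textit{supersolution} if the opposite inequality holds, and a
\textit{solution} if it is both. Thus the solutions are the nonnegative
critical points of
\[
I_\lambda(u):=\frac1p\int_\Omega\left(|\nabla u|^p-\lambda|u|^p\right)
-\frac1q\int_\Omega a|u|^q,\qquad u\in X.
\]
A \textit{ground state} is a solution which minimizes $I_\lambda$ among all
solutions.

Because $q<p$ and $a$ is negative somewhere, a nontrivial solution can vanish
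on an open set (a \textit{dead core}), and there can be several nontrivial
solutions. The ground state is singled out by its behavior on
\[
\Omega_a^+:=\{x\in\Omega:a(x)>0\}.
\]

\subsection{Uniqueness for $\lambda<0$}

Our aim is a simpler proof of the following result of Kaufmann, Ramos Quoirin
and Umezu \cite[Theorem 1.1]{KRQU}.

\begin{theorem}\label{t1}
For each $\lambda<0$ there is one and only one ground state $U_+(\lambda)$ of
$(P_\lambda)$. Moreover:
\begin{enumerate}
\item $U_+(\lambda)$ minimizes $I_\lambda$ over $X$, and no other nonnegative
function does.

\item $U_+(\lambda)$ is positive in $\Omega_a^+$, and no other solution of
$(P_\lambda)$ is.

\item If $\lambda<\mu<0$ then $U_+(\lambda)\leq U_+(\mu)$ and
$U_+(\lambda)\not\equiv U_+(\mu)$. The map $U_+:(-\infty,0)\to X$ is
continuous, and it tends to $0$ in $X$ as $\lambda\to-\infty$.
\end{enumerate}
\end{theorem}

We also recover \cite[Corollary 1.2]{KRQU}:

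\begin{corollary}\label{c1}
For $\lambda<0$, any solution of $(P_\lambda)$ which is positive in $\Omega$
equals $U_+(\lambda)$. If $\Omega_a^+$ is connected, so does any nontrivial
solution.
\end{corollary}

For a positive weight and Dirichlet data, uniqueness goes back to Brezis and
Oswald \cite{BO} ($p=2$) and to D\'{\i}az and Sa\'a \cite{DS} ($p>1$).
Sign-changing weights were treated for $p=2$ in \cite{A,BPT1,BPT2}. For general
$p$, the proof in \cite{KRQU} builds on the case $\lambda=0$ in \cite{KRQU0} and
has three stages. First, ground states are identified with rescaled minimizers
of a constrained problem, and these are shown to be unique by examining when
equality holds in the hidden convexity inequality. Second, a Picone inequality
and H\"older's inequality show that a solution positive in $\Omega_a^+$ is a
rescaled minimizer. Third, monotonicity in $\lambda$ is obtained by
constructing a solution between a subsolution and a supersolution.

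The shortest later version known to us is that of Bobkov and Ramos Quoirin
\cite[Propositions 2.1, 2.3 and 3.1]{BR}, written for $\lambda=0$ and a
parameter in the weight. It dispenses with the integral constraint but keeps
the three stages, quoting the equality cases from \cite[Theorem 2.9]{BPZ}. The
first two stages also appear in \cite{CSS}, for a problem in $\mathbb{R}^N$.

We replace all three stages by a single estimate. The proof consists of two
facts, valid for $\lambda<0$:
\begin{itemize}
\item $I_\lambda$ has nonnegative global minimizers, and they are positive in
$\Omega_a^+$ (Lemma \ref{min}, which is standard);

\item any subsolution $u$ and any bounded supersolution $v$ satisfy
\begin{equation}\label{key}
|\lambda|\int_{\{u>v\}}\left(u^{p-q}-v^{p-q}\right)\left(u^q-v^q\right)
\leq\int_{\{v=0\}}a\,u^q,
\end{equation}
so that $u\leq v$ whenever $v>0$ in $\Omega_a^+$ (Proposition \ref{comp}).
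\end{itemize}
The idea behind \eqref{key} is the following. The classical argument of
\cite{BO,DS} divides the equation by $u^{p-1}$. On subtracting the two
equations, $\lambda$ cancels and one is left with $a(u^{q-p}-v^{q-p})$, which
has no sign. We divide by $u^{q-1}$ instead. Now the weight cancels, except on
the zero set of $v$, and what remains is $\lambda(u^{p-q}-v^{p-q})$. This term
is strictly negative where $u>v$, so no case of equality has to be discussed.

\subsection*{Final remarks}

The ingredients of \eqref{key} are known. The test functions are those of
\cite{BO,DS}, with exponent $q$ and with the shift by $\eps$ used by Lindqvist
\cite{Li}. Inequality \eqref{picone} below, whose short proof we include, is
the Picone inequality of Brasco and Franzina \cite[Proposition 2.9]{BF}.
Inequalities of D\'{\i}az--Sa\'a type with an exponent below $p$, and the
resulting uniqueness and comparison theorems for \textit{positive} solutions,
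can be found in \cite{GT,AGW}; see also \cite{Di}. The observation that the zero
set of a solution contributes with a favorable sign is taken from
\cite[Proposition 3.6]{KRQU}. Our contribution is to combine these into a
comparison which allows dead cores and makes no use of minimality, and to show
that it yields Theorem \ref{t1}.

\medskip

Section 2 contains the standard facts on minimizers. In Section 3 we prove
\eqref{key} and deduce Theorem \ref{t1} and Corollary \ref{c1}.

\subsection*{Notation}

\begin{itemize}
\item $f^+:=\max(f,0)$, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$.

\item $K_\lambda:=\left(\|a\|_\infty/|\lambda|\right)^{1/(p-q)}$ for
$\lambda<0$.

\item Relations between measurable functions hold a.e. Solutions are continuous
in $\Omega$ (see Section 2), and their positivity is meant at every point.
\end{itemize}

\section{Ground states and global minimizers}

\begin{lemma}\label{bound}
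If $\lambda<0$ then every subsolution $u$ of $(P_\lambda)$ satisfies
$u\leq K_\lambda$.
\end{lemma}

\begin{proof}
The choice $\phi=(u-K_\lambda)^+$ in \eqref{weak} gives
\[
0\leq\int_{\{u>K_\lambda\}}|\nabla u|^p\leq
\int_{\{u>K_\lambda\}}\left(a-|\lambda|u^{p-q}\right)u^{q-1}(u-K_\lambda).
\]
The last integrand is negative, so $\{u>K_\lambda\}$ has measure zero.
\end{proof}

We quote two classical results, which serve only to prove positivity. A bounded
$u\in W^{1,p}(\Omega)$ with $\Delta_pu\in L^\infty(\Omega)$ belongs to
$C^1(\Omega)$ \cite{DB,To}. If, in addition, $u\geq0$ and
$\Delta_pu\leq cu^{p-1}$ in a connected open set $D\subset\Omega$, for some
constant $c>0$, then $u>0$ in $D$ or $u\equiv0$ in $D$ (the strong maximum
principle, \cite[Theorem 5]{Va}). By Lemma \ref{bound}, these results apply to
every solution of $(P_\lambda)$ with $\lambda<0$, taking $c=|\lambda|$ and
$D\subset\Omega_a^+$.

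\begin{lemma}\label{min}
Let $\lambda<0$.
\begin{enumerate}
\item Every nonnegative minimizing sequence for $I_\lambda$ has a subsequence
converging in $X$ to a nonnegative global minimizer. In particular, such
minimizers exist, and they are exactly the ground states.

\item Every nonnegative global minimizer is positive in $\Omega_a^+$.
\end{enumerate}
\end{lemma}

\begin{proof}\strut
\begin{enumerate}
\item Nonnegative minimizing sequences exist because
$I_\lambda(|u|)=I_\lambda(u)$. Let $\{u_n\}$ be one. As $\lambda<0$ and $q<p$,
the functional $I_\lambda$ is coercive, so along a subsequence $u_n\to U\geq0$
weakly in $X$ and strongly in $L^p(\Omega)$. The terms of $I_\lambda(u_n)$
without gradient converge to those of $I_\lambda(U)$. By weak lower
semicontinuity $U$ is a global minimizer, and therefore
$\|\nabla u_n\|_p\to\|\nabla U\|_p$. The uniform convexity of $L^p$ gives
$u_n\to U$ in $X$. Finally, nonnegative global minimizers are solutions, so the
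least energy of a solution is $\min_XI_\lambda$.

\item We argue as in \cite[Proposition 3.1]{BR}. If such a minimizer $U$
vanishes at a point of $\Omega_a^+$, the strong maximum principle makes it
vanish in a ball $B\subset\Omega_a^+$. Take $0\not\equiv\phi\in C_c^\infty(B)$.
Since $\int_\Omega a|\phi|^q>0$ and $q<p$, for small $t>0$ we get
$I_\lambda(U+t\phi)=I_\lambda(U)+I_\lambda(t\phi)<I_\lambda(U)$, which is
impossible.\qedhere
\end{enumerate}
\end{proof}

\section{Comparison and uniqueness results}

\begin{proposition}\label{comp}
Let $\lambda<0$, and let $u$ be a subsolution and $v$ a bounded supersolution
of $(P_\lambda)$. Then \eqref{key} holds. In particular, if $v>0$ in
$\Omega_a^+$ then $u\leq v$ in $\Omega$.
\end{proposition}

\begin{proof}
For $0<\eps<1$ put $u_\eps:=u+\eps$, $v_\eps:=v+\eps$, and
\[
w_\eps:=\left(u_\eps^q-v_\eps^q\right)^+,\qquad
\phi:=\frac{w_\eps}{u_\eps^{q-1}},\qquad
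\psi:=\frac{w_\eps}{v_\eps^{q-1}}.
\]
Both $u$ and $v$ are bounded (Lemma \ref{bound}). By the chain rule,
$u_\eps^q-\eps^q$ and $v_\eps^q-\eps^q$ lie in $X\cap L^\infty(\Omega)$, hence
so does $w_\eps$, while $u_\eps^{1-q}$ and $v_\eps^{1-q}$ lie in
$W^{1,p}(\Omega)\cap L^\infty(\Omega)$. Thus $0\leq\phi,\psi\in X$.

Write $t:=v_\eps/u_\eps$. Young's inequality $qx^{q-1}y-(q-1)x^q\leq y^q$, with
$x=t|\nabla u|$ and $y=|\nabla v|$, gives
\begin{equation}\label{picone}
\begin{aligned}
|\nabla u|^{p-2}\nabla u\cdot\nabla\Big(\frac{v_\eps^q}{u_\eps^{q-1}}\Big)
&\leq qt^{q-1}|\nabla u|^{p-1}|\nabla v|-(q-1)t^q|\nabla u|^p\\
&\leq|\nabla u|^{p-q}|\nabla v|^q,
\end{aligned}
\end{equation}
and the same holds with $u$ and $v$ exchanged. Outside $\{u>v\}$, the functions
$\phi$, $\psi$ and their gradients vanish a.e. In $\{u>v\}$ we have
$\phi=u_\eps-v_\eps^q/u_\eps^{q-1}$ and $\psi=u_\eps^q/v_\eps^{q-1}-v_\eps$, so
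that
\begin{align*}
&|\nabla u|^{p-2}\nabla u\cdot\nabla\phi-|\nabla v|^{p-2}\nabla v\cdot\nabla\psi\\
&\qquad\geq|\nabla u|^p-|\nabla u|^{p-q}|\nabla v|^q
-|\nabla v|^{p-q}|\nabla u|^q+|\nabla v|^p\\
&\qquad=\left(|\nabla u|^{p-q}-|\nabla v|^{p-q}\right)
\left(|\nabla u|^q-|\nabla v|^q\right)\geq0.
\end{align*}
Testing the inequality for $u$ with $\phi$ and the one for $v$ with $\psi$, and
subtracting, we therefore obtain
\[
0\leq\int_{\{u>v\}}\left[\left(a+\lambda u^{p-q}\right)
\Big(\frac{u}{u_\eps}\Big)^{q-1}
-\left(a+\lambda v^{p-q}\right)\Big(\frac{v}{v_\eps}\Big)^{q-1}\right]w_\eps.
\]
The integrand is bounded uniformly in $\eps$, and $u>0$ on the set of
integration. As $\eps\to0$, the bracket tends to $\lambda(u^{p-q}-v^{p-q})$
where $v>0$, and to $a+\lambda u^{p-q}$ where $v=0$. By dominated convergence,
\[
0\leq\lambda\int_{\{u>v\}}\left(u^{p-q}-v^{p-q}\right)\left(u^q-v^q\right)
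+\int_{\{v=0\}}a\,u^q,
\]
which is \eqref{key}.

If $v>0$ in $\Omega_a^+$ then $a\leq0$ on $\{v=0\}$, so the right-hand side of
\eqref{key} is nonpositive. The integrand on the left is positive, and hence
$\{u>v\}$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Solutions are bounded by Lemma \ref{bound}. So Proposition \ref{comp}, applied
in both directions, shows that at most one solution is positive in
$\Omega_a^+$. By Lemma \ref{min}, ground states exist, coincide with the
nonnegative global minimizers, and are positive in $\Omega_a^+$. This proves
everything except (3).

Let $\lambda<\mu<0$. Then $U_+(\lambda)$ is a subsolution of $(P_\mu)$, and
Proposition \ref{comp} gives $U_+(\lambda)\leq U_+(\mu)$. The two functions
differ, since a nonzero function cannot solve both $(P_\lambda)$ and $(P_\mu)$.

Next let $\lambda_n\to\lambda<0$, and write $U_n:=U_+(\lambda_n)$ and
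$U:=U_+(\lambda)$. The $U_n$ are uniformly bounded by Lemma \ref{bound}, so
\[
I_\lambda(U_n)=I_{\lambda_n}(U_n)+o(1)\leq I_{\lambda_n}(U)+o(1)
=I_\lambda(U)+o(1).
\]
Thus $\{U_n\}$ is a minimizing sequence for $I_\lambda$. By Lemma \ref{min}(1),
each of its subsequences has a further subsequence converging in $X$ to a
nonnegative global minimizer, which must be $U$. Hence $U_n\to U$ in $X$.

Finally, testing $(P_\lambda)$ with $U=U_+(\lambda)$ itself, we find that
\[
\|\nabla U\|_p^p+|\lambda|\,\|U\|_p^p=\int_\Omega aU^q
\leq\|a\|_1K_\lambda^q\to0\quad\mbox{as }\lambda\to-\infty,
\]
so $U_+(\lambda)\to0$ in $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The first claim is contained in Theorem \ref{t1}(2). A nontrivial solution $u$
satisfies $\int_\Omega au^q=\|\nabla u\|_p^p+|\lambda|\,\|u\|_p^p>0$, so
$u\not\equiv0$ in $\Omega_a^+$. If this set is connected, then $u>0$ in it by
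the strong maximum principle, and Theorem \ref{t1}(2) applies again.
\end{proof}

\begin{remark}
Let $\lambda<0$. Proposition \ref{comp} has two further consequences.
\begin{enumerate}
\item Every subsolution of $(P_\lambda)$ lies below $U_+(\lambda)$.

\item Two solutions $u,v$ satisfy $u\leq v$ if, and only if,
$\Omega_a^+\cap\{u>0\}\subset\{v>0\}$, since this inclusion already makes the
right-hand side of \eqref{key} nonpositive. A solution is therefore determined
by the components of $\Omega_a^+$ in which it is positive. For uniqueness
results of this kind with $\lambda=0$, see \cite{BPT1} and
\cite[Proposition 2.3]{BR}.
\end{enumerate}
\end{remark}

\end{document}
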